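\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{intro}{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\widetilde{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\sss}{\mathtt{s}}
\newcommand{\ttt}{\mathtt{t}}
\newcommand{\mmm}{\mathtt{m}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\rr}{\rightrightarrows}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}

\title[Double groupoids, central extensions and flag varieties]
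{Symplectic double groupoids, central extensions and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected complex semisimple Lie group with flag variety $\B$.
J.-H. Lu, V. Mouquin and S. Yu made $\F_{2n}=\B^{2n-1}\times G$ into a Poisson
groupoid over $\B^n$. Using moduli spaces of flat bundles, D. \'Alvarez proved
that these Poisson groupoids integrate to algebraic symplectic double groupoids,
any two of which are symplectically Morita equivalent.

We give a short direct proof of this theorem, which uses no surfaces and no
reduction. It has two parts:
\begin{enumerate}
\item We define a symplectic groupoid over $\F_k$ by one equation in $G\times G$.
Its symplectic form is the error term of that equation in a central extension.
\item For $k=m+n$, we move $n-1$ factors to the other side of the equation. This
reveals a second multiplication, which gives the double groupoids and their
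Morita equivalences at the same time.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Integrating a Poisson groupoid means finding a symplectic double groupoid that
has it as one of its sides; the other side is then a dual Poisson groupoid. The
model for all such constructions is due to Lu and Weinstein \cite{LW}. For a
Poisson-Lie group $G$ with dual $G^*$ and double $D$, they take the solutions of
\[ \xi g=h\eta,\qquad g,h\in G,\quad \xi,\eta\in G^*, \]
regard them as squares, and compose these squares in two directions.

Now let $G$ be a connected complex semisimple Lie group with its standard Poisson
structure, let $B_+$ be the chosen Borel subgroup and put $\B=G/B_+$. The Poisson
varieties
\[ \F_k=G\times_{B_+}\dots\times_{B_+}G\quad(k\text{ factors}),\qquad F_k=\F_k/B_+ \]
were studied in \cite{LM,LMY}. It is shown in \cite{LMY} that $\F_{2n}$ is a
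Poisson groupoid over $F_n$, and that it contains the configuration Poisson
groupoids of flags and hence generalized double Bruhat cells. Our purpose is to
give a simple proof of the main theorem of \cite{Alv}, which is the following
(see Propositions 3.1 and 3.7 and Theorem 3.9 there).

\begin{intro}
There are explicit complex algebraic symplectic groupoids $\G_k\rr\F_k$
integrating the Poisson varieties $\F_k$, with these properties for all
$m,n\geq1$.
\begin{enumerate}
\item $\G_{2n}$ is a complex algebraic symplectic double groupoid. Its sides are
the Poisson groupoid $\F_{2n}\rr F_n$ and a dual Poisson groupoid
$\F^*_{2n}\rr F_n$.
\item $\G_{m+n}$ is the bimodule of a horizontal symplectic Morita equivalence
between the double groupoids $\G_{2m}$ and $\G_{2n}$, with algebraic actions.
\end{enumerate}
\end{intro}

The proof in \cite{Alv} identifies $\F_k$ with a decorated moduli space of flat
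bundles, by comparing a quasi-Poisson bivector with the mixed product formula of
\cite{LM}. It then applies the reduction theory of \cite{LBS} and the doubling
theorems of \cite{AlvMod} to surfaces glued from two and from four pieces.
Smoothness, algebraicity of the quotients and principality of the actions each
need a further argument. The symplectic groupoids $\G_k\rr\F_k$ were recently
obtained again in \cite{AlvLag}, by composing 2-shifted lagrangian structures.

We use none of these results. Instead, we insert $k-1$ unipotent elements into the
Lu--Weinstein equation:
\begin{equation*}
\xi\,u_1\cdots u_{k-1}\,g=h\,\eta,\tag{$*$}
\end{equation*}
where $u_i$ lies in the unipotent radical of the stabilizer of a flag $x_i$. Every
letter of $(*)$ has a preferred lift to a central extension by 2-forms, and the
two lifted sides differ by a 2-form $\omega$. The lifts obey the same rules of
calculation as the letters. So the line that shows that a product of solutions is
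a solution also shows that $\omega$ is multiplicative, and this holds for both
multiplications. One telescoping sum at the units gives nondegeneracy and
identifies the Poisson structure. Finally, the spaces $\G_{m+n}$ fit into a single
groupoid over $\bigsqcup_n\F_{2n}^*$, and the Morita equivalences come down to the
equality $D=GG^*G$.

Several ingredients are borrowed. The central extension, and the idea of reading
a symplectic form off a relation lifted to it, are due to \v{S}evera
\cite[\S3]{Sev}. The groupoids themselves are those of \cite{Alv} in other
coordinates, see Appendix \ref{app}. Double groupoids of squares of the same kind
are built in \cite{AlvTra} for transitive Courant algebroids, and groupoid
morphisms to $D$ equipped with a 2-form are the basic objects of \cite{AlvLag}.
Merging a bimodule with the groupoids acting on it is a standard device, used in
\cite{BG} and in \cite[\S4]{Alv}. What we add is the observation that the rules in
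Lemma \ref{lem:lift} suffice for the whole construction, together with the
computation in Proposition \ref{pro:int}. The further results of \cite{Alv}, on
Poisson subgroupoids and on torus actions, are not considered here.

\section{Preliminaries}

We work with smooth complex algebraic varieties, and all maps and forms are
regular. The source, target, multiplication and inversion of a groupoid are
denoted by $\sss,\ttt,\mmm,\iii$, and $zz'$ is defined when $\sss(z)=\ttt(z')$.

\subsection{The standard Poisson-Lie group and its double}\label{sub:double}

Fix a nondegenerate invariant symmetric form $\langle\,,\rangle$ on $\g$ and
opposite Borel subgroups $B_\pm=TN_\pm$. Choose an orthonormal basis $H_i$ of
$\mathfrak t$ and root vectors with $\langle E_\alpha,E_{-\alpha}\rangle=1$. The
standard Poisson structure $\pi_G$ is the one whose value at $g$, right translated
to the identity, is $r-\Ad_gr$, where
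\[ r=\tfrac12\sum_iH_i\otimes H_i+\sum_{\alpha>0}E_{-\alpha}\otimes E_\alpha . \]

Let $D=G\times G$, and equip $\dd=\g\oplus\g$ with the form
$\langle\zeta,\zeta'\rangle=\langle\zeta_+,\zeta'_+\rangle-\langle\zeta_-,\zeta'_-\rangle$,
where $\zeta=(\zeta_+,\zeta_-)$. From now on $G$ is identified with the diagonal of
$D$. We need three more subgroups $N\subset G^*\subset Q$ of $D$:
\begin{gather*}
N=N_+\times\{1\},\qquad Q=B_+\times G,\\
G^*=\{(b_+,b_-)\in B_+\times B_-\mid \pr_T(b_+)\pr_T(b_-)=1\}.
\end{gather*}
The Lie algebras $\g$ and $\g^*$ are complementary lagrangian subspaces of $\dd$,
the group $N$ is normal in $Q$, and $\nn=\qq^\perp$.

The group $D$ acts on $\B$ through its first factor, and $Q$ is the stabilizer of
the base point $o$. For $x=a\cdot o$ with $a\in D$, put $N_x=aNa^{-1}$. This group
depends only on $x$, it fixes $x$, and $fN_xf^{-1}=N_{fx}$ for $f\in D$. Since
$\nn=\qq^\perp$, its Lie algebra $\nn_x$ is in perfect pairing with
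$T_x\B=\dd/\Ad_a\qq$. The groups $N_x$ form a bundle over $\B$,
\[ \N=\{(x,u)\in\B\times D\mid u\in N_x\}, \]
which is the Springer resolution of the unipotent variety.

For $\rho=\sum X_j\otimes Y_j\in\g\otimes\g$ and $\zeta\in\dd$, we write
$\rho^\sharp\zeta=\sum\langle\zeta,X_j\rangle Y_j\in\g$. For $a\in G$, let
$P_a:\dd\to\g$ be the projection along $\Ad_a\g^*$.

\begin{lem}\label{lem:double}
\begin{enumerate}
\item The multiplication map $G\times G^*\to D$ is \'etale, and $D=GG^*G$.
\item For $a,b\in G$, we have $P_b-P_a=(\Ad_ar-\Ad_br)^\sharp$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map is \'etale because $\dd=\g\oplus\g^*$. So $U=GG^*$ is a nonempty open
subset of the irreducible variety $D$. For any $f\in D$, the sets $fU$ and $U$
meet, and hence $f\in UU^{-1}=GG^*G$.

(2) It is enough to show that $P_a\zeta=\zeta_+-(\Ad_ar)^\sharp\zeta$, and by
equivariance we may take $a=1$. For $\zeta\in\g$, both sides equal $\zeta$ since
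$\g$ is isotropic. For $\zeta\in\g^*$, both vanish, because
$r^\sharp\zeta=\tfrac12\pr_{\mathfrak t}(\zeta_+-\zeta_-)+\pr_{\nn_+}(\zeta_+-\zeta_-)=\zeta_+$.
\end{proof}

\subsection{The Poisson groupoids $\F_{2n}$ in terms of flags}\label{sub:flags}

We recall the definitions from \cite{LM,LMY}, in the conventions of
\cite[\S2]{Alv}. The Poisson structure $\pi_k$ on $\F_k$ is the pushforward of the
product structure on $(G,\pi_G)^k$. Given $(g_1,\dots,g_k)\in G^k$, put
\begin{equation}\label{eq:coord}
a_0=1,\qquad a_i=g_1\cdots g_i,\qquad x_i=a_i\cdot o,\qquad g=a_k .
\end{equation}
The coordinates $(x_1,\dots,x_{k-1},g)$ identify $\F_k$ with $\B^{k-1}\times G$,
and $(x_1,\dots,x_k)$ identify $F_k$ with $\B^k$. If $k=m+n$ with $m,n\geq 1$, we
put $y_j=g^{-1}x_{k-j}$ for $1\leq j\leq n$ and obtain
\begin{equation}\label{eq:Fmn}
\F_{m+n}\cong\{(\mathbf x,g,\mathbf y)\in\B^m\times G\times\B^n\mid x_m=gy_n\}.
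\end{equation}
Here $\mathbf x=[g_1,\dots,g_m]\in F_m$ and
$\mathbf y=[g_k^{-1},\dots,g_{m+1}^{-1}]\in F_n$. The rule
\begin{equation}\label{eq:Fmult}
(\mathbf x,g,\mathbf y)(\mathbf y,g',\mathbf z)=(\mathbf x,gg',\mathbf z)
\end{equation}
makes the disjoint union of the varieties \eqref{eq:Fmn} into a groupoid over
$\bigsqcup_nF_n$. Its restriction to $F_n$ is the gauge groupoid of the
$B_+$-bundle $\F_n\to F_n$, and this is the Poisson groupoid $\F_{2n}\rr F_n$.

\subsection{Symplectic double groupoids and their Morita equivalences}\label{sub:defs}

A 2-form $\omega$ on a Lie groupoid $\G\rr M$ is \emph{multiplicative} if
$\mmm^*\omega=\pr_1^*\omega+\pr_2^*\omega$ on composable pairs. A
\emph{symplectic groupoid} is a Lie groupoid with a multiplicative symplectic
form, and it \emph{integrates} $(M,\pi)$ if $\ttt$ is a Poisson map. Our sign
conventions are that $\pi^\sharp\vartheta=\pi(\vartheta,\cdot)$, and that the
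bivector of $\omega$ sends $\omega(w,\cdot)$ to $w$. The next criterion is well
known, see \cite{BCWZ}; we include its proof.

\begin{lem}\label{lem:crit}
Let $\omega$ be a closed multiplicative 2-form on $\G\rr M$ and let $\pi$ be a
Poisson structure on $M$. Put $A=\ker T\sss|_M$ and define $\sigma:A\to T^*M$ by
$\sigma(Z)=\omega(Z,\cdot)|_{TM}$. If $\sigma$ is an isomorphism and
$\pi^\sharp\sigma(Z)=T\ttt(Z)$ for all $Z\in A$, then $(\G,\omega)$ is a symplectic
groupoid integrating $\pi$.
\end{lem}

\begin{proof}
Multiplicativity shows that $\omega$ pulls back to zero on $M$ and then that
$\iii^*\omega=-\omega$. For $z\in\G$, the right translates $Z^r=T\mmm(Z,0_z)$ of
the vectors $Z\in A_{\ttt(z)}$ fill $\ker T_z\sss$. Writing $w\in T_z\G$ as
$T\mmm(T\ttt(w),w)$, we get from multiplicativity that
\[ \omega(Z^r,\cdot)=\ttt^*\sigma(Z). \]
Let $w\in\ker\omega$. As $\sigma$ is onto, $T\ttt(w)=0$. The same applies to
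$T\iii(w)$, so $T\sss(w)=0$. Thus $w=Z^r$ with $\sigma(Z)=0$, and $w=0$. Finally,
the bivector of $\omega$ sends $\ttt^*\sigma(Z)$ to $Z^r$, which $\ttt$ projects to
$T\ttt(Z)=\pi^\sharp\sigma(Z)$. So $\ttt$ is Poisson.
\end{proof}

The remaining definitions are those of \cite[\S3.1]{Alv} and \cite{AGJ}. A
\emph{double Lie groupoid} has a vertical Lie groupoid structure
$\G\rr\mathcal H$ and a horizontal one $\G\rr\mathcal K$, over Lie groupoids
$\mathcal H,\mathcal K\rr M$ called its \emph{sides}. The structure maps of each
must be morphisms for the other, and the double source map
$\G\to\mathcal H\times_M\mathcal K$ must be a submersion. It is \emph{symplectic}
if it carries a symplectic form that is multiplicative in both directions. In that
case the sides, with their induced Poisson structures, are Poisson groupoids with
dual Lie bialgebroids (\cite[Thm.~2.9]{Mac}, see also \cite[\S2.3]{AGJ}). As in
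\cite{Alv}, we then say that $\mathcal K$ is \emph{dual} to $\mathcal H$.

Let $\G,\G'$ be symplectic double groupoids whose horizontal structures have bases
$\mathcal K,\mathcal K'$. A \emph{horizontal symplectic Morita equivalence} between
them is a symplectic groupoid $\mathcal Z$, regarded as vertical, with surjective
submersions $p:\mathcal Z\to\mathcal K$ and $q:\mathcal Z\to\mathcal K'$ and
commuting actions of $\G\rr\mathcal K$ on the left and of $\G'\rr\mathcal K'$ on
the right, such that:
\begin{enumerate}
\item[(M1)] the graphs of the actions are lagrangian;
\item[(M2)] the left action is principal with quotient map $q$, and the right
action is principal with quotient map $p$;
\item[(M3)] $p$, $q$ and the action maps are morphisms of the vertical groupoids.
\end{enumerate}

\section{Central extensions and chains of unipotent elements}

\subsection{\v{S}evera's central extension}

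We recall the construction of \cite[\S3.2]{Sev}. Let $\theta^l,\theta^r$ be the
Maurer--Cartan forms of $D$ and let
$\Theta=\frac1{12}\langle\theta^l\wedge[\theta^l\wedge\theta^l]\rangle$. For maps
$f,f':X\to D$, define a 2-form on $X$ by
\[ c(f,f')(v,w)=\tfrac12\langle f^*\theta^l(v),f'^*\theta^r(w)\rangle
-\tfrac12\langle f^*\theta^l(w),f'^*\theta^r(v)\rangle . \]
The product rule and the Maurer--Cartan equations give $c(f,f^{-1})=0$ and the
Polyakov--Wiegmann identities
\begin{align*}
c(f,f')+c(ff',f'')&=c(f,f'f'')+c(f',f''),\\
(ff')^*\Theta&=f^*\Theta+f'^*\Theta-dc(f,f').
\end{align*}
By the first, the pairs consisting of a map $f:X\to D$ and a 2-form $\tau$ on $X$
form a group $\widehat D(X)$ with product
\[ (f,\tau)(f',\tau')=(ff',\tau+\tau'+c(f,f')). \]
By the second, $(f,\tau)\mapsto d\tau+f^*\Theta$ is a homomorphism to the additive
group of 3-forms. We call the elements of its kernel \emph{closed}; they form a
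normal subgroup. All of this is compatible with pullback in $X$.

We write $\hat f=(f,0)$ and $e^\tau=(1,\tau)$. The element $e^\tau$ is central, and
it is closed exactly when $d\tau=0$. Since $c$ and $\Theta$ vanish on a subgroup
with isotropic Lie algebra, we have the following rule.
\begin{enumerate}
\item[(R0)] If $f,f'$ both take values in $G$, or both in $G^*$, then $\hat f$ is
closed and $\widehat{ff'}=\hat f\hat f'$.
\end{enumerate}

\subsection{Lifting the Springer resolution}

Let $(x,u):X\to\N$ be a map. Zariski locally on $X$, we can write $x=a\cdot o$ and
$u=a\nu a^{-1}$ with $a:X\to D$ and $\nu:X\to N$. Put
\[ \tilde u=\hat a\,\hat\nu\,\hat a^{-1}. \]
This lift of $u$ depends on $x$ as well, but $x$ will be clear from the context.

\begin{lem}\label{lem:lift}
The element $\tilde u$ does not depend on $a$, so it is a well-defined element of
$\widehat D(X)$. It satisfies the following rules.
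\begin{enumerate}
\item[(R1)] $\tilde u$ is closed, and $\widetilde{uu'}=\tilde u\tilde u'$ if $u$ and
$u'$ lie over the same $x$.
\item[(R2)] For any $L=(f,\tau)\in\widehat D(X)$, the lift of $(fx,fuf^{-1})$ is
$L\tilde uL^{-1}$.
\end{enumerate}
Moreover, write $\tilde u=(u,\tau_\N)$ for $X=\N$. At the point $(x,1)$, let
$\dot u\in\nn_x$ be tangent to the fibre and let $V\cdot x$, with $V\in\dd$, be
tangent to the unit section. Then
\begin{equation}\label{eq:tau}
\tau_\N(\dot u,V\cdot x)=-\langle\dot u,V\rangle .
\end{equation}
\end{lem}

\begin{proof}
Any other choice is $a'=ab$ and $\nu'=b^{-1}\nu b$, with $b:X\to Q$. Since
$\nn\perp\qq$, we have $c(b,\nu')=0=c(\nu,b)$, and so
$\hat b\hat\nu'=\hat\nu\hat b$. As $\hat a'$ and $\hat a\hat b$ differ by a central
element, $\hat a'\hat\nu'\hat a'^{-1}=\hat a\hat\nu\hat a^{-1}$.

Rule (R1) is (R0) for $N\subset G^*$, conjugated by $\hat a$. Rule (R2) follows by
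using $fa$ in place of $a$. Finally, $\tau_\N=c(a,\nu)+c(a\nu,a^{-1})$, where we
take $a$ to be a function of $x$. At a point where $\nu=1$, each of the two terms
takes the value $-\frac12\langle\dot u,V\rangle$ on $(\dot u,V\cdot x)$.
\end{proof}

\begin{rema}
Up to conventions, $\tau_\N$ is the known quasi-hamiltonian form on the
multiplicative Springer resolution, see \cite{Boa}. We do not use this fact.
\end{rema}

\subsection{Groupoids of chains and the dual groupoid}

For $l\geq0$, let $\C_l=G^*\times\N^l$. We call its points
$\lambda=(\xi,(x_i,u_i)_{1\leq i\leq l})$ \emph{chains}, and we put
\[ \phi_i(\lambda)=\xi u_1\cdots u_i\quad(0\leq i\leq l),\qquad \Phi=\phi_l,\qquad
\tPhi=\hat\xi\,\tilde u_1\cdots\tilde u_l\in\widehat D(\C_l). \]
Note that $\phi_ix_i=\phi_{i-1}x_i$, and that $\tPhi$ is closed by (R0) and (R1). A
chain is determined by its flags and its partial products $\phi_0,\dots,\phi_l$.

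\begin{lem}\label{lem:chain}
The formulas
\[ \sss(\lambda)=(x_i)_i,\qquad\ttt(\lambda)=(\phi_i(\lambda)x_i)_i,\qquad
\phi_i(\lambda\lambda')=\phi_i(\lambda)\phi_i(\lambda') \]
define a Lie groupoid $\C_l\rr\B^l$. On composable pairs, we have
$\tPhi(\lambda\lambda')=\tPhi(\lambda)\tPhi(\lambda')$.
\end{lem}

\begin{proof}
The source map is a submersion. We check that $\C_l$ is a subgroupoid of the action
groupoid $D^{l+1}\ltimes\B^l$, inside which it is defined by $\phi_0\in G^*$ and
$\phi_{i-1}^{-1}\phi_i\in N_{x_i}$. It contains the units. It is closed under
inversion, because
$\phi_{i-1}\phi_i^{-1}=\phi_{i-1}u_i^{-1}\phi_{i-1}^{-1}\in N_{\phi_ix_i}$. Use
primes for the data of $\lambda'$ and double primes for those of
$\lambda\lambda'$. Then
\[ u_i''=(\phi_{i-1}'')^{-1}\phi_i''
=\bigl((\phi'_{i-1})^{-1}u_i\,\phi'_{i-1}\bigr)\,u_i', \]
and both factors lie in $N_{x_i'}$ because $x_i=\phi'_{i-1}x_i'$. So $\C_l$ is
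closed under products.

Let $\tilde\phi_i=\hat\xi\tilde u_1\cdots\tilde u_i$. By (R1) and (R2), the last
formula lifts to
$\tilde u_i''=(\tilde\phi'_{i-1})^{-1}\tilde u_i\tilde\phi'_{i-1}\tilde u_i'$.
Hence $\tilde\phi''_{i-1}=\tilde\phi_{i-1}\tilde\phi'_{i-1}$ implies
$\tilde\phi''_i=\tilde\phi_i\tilde\phi'_i$. The case $i=0$ is (R0).
\end{proof}

We define
\[ \F^*_{2n}=\C_{n-1}\times\B\rr\B^{n-1}\times\B=F_n \]
to be the action groupoid in which a chain $\lambda$ moves the last flag $x_n$ to
$\Phi(\lambda)x_n$. The symbols $\phi_i$, $\Phi$ and $\tPhi$ will also denote the
pullbacks to $\F^*_{2n}$. For $\alpha\in\F_{2n}^*$ with source $\mathbf x$, the
$i$th flag of $\ttt(\alpha)$ is then $\phi_{i-1}(\alpha)x_i$, for all
$1\leq i\leq n$.

\section{Symplectic groupoids over $\F_k$}

For $k\geq1$, let $\G_k$ be the variety of solutions of $(*)$:
\[ \G_k=\{(\lambda,g,h,\eta)\in\C_{k-1}\times G\times G\times G^*\mid
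\Phi(\lambda)g=h\eta\}. \]
We define the 2-form $\omega$ on $\G_k$ by the identity
\begin{equation}\label{eq:omega}
\tPhi(\lambda)\,\hat g=\hat h\,\hat\eta\,e^{\omega}
\end{equation}
in $\widehat D(\G_k)$. Multiplying out, this says that
\begin{equation}\label{eq:explicit}
\omega=\sum_{i=1}^{k-1}\bigl((x_i,u_i)^*\tau_\N+c(\phi_{i-1},u_i)\bigr)
+c(\Phi,g)-c(h,\eta).
\end{equation}
The source, target and multiplication over $\F_k=\B^{k-1}\times G$ are
\begin{gather*}
\sss(\lambda,g,h,\eta)=(\sss(\lambda),g),\qquad
\ttt(\lambda,g,h,\eta)=(\ttt(\lambda),h),\\
(\lambda,g,h,\eta)(\lambda',g',g,\eta')=(\lambda\lambda',g',h,\eta\eta').
\end{gather*}

\begin{prop}\label{pro:int}
With these structures, $\G_k\rr\F_k$ is a complex algebraic symplectic groupoid
that integrates $\pi_k$.
\end{prop}

\begin{proof}
\emph{Step 1: the groupoid and its 2-form.} The projection
$(\lambda,g):\G_k\to\C_{k-1}\times G$ is a base change of the \'etale map
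$G\times G^*\to D$. So $\G_k$ is smooth, $\sss$ is a submersion and
\begin{equation}\label{eq:dim}
\dim\G_k=2\dim G+2(k-1)\dim\B .
\end{equation}
The form $\omega$ is closed because all the other factors in \eqref{eq:omega} are
closed. On composable pairs, Lemma \ref{lem:chain}, \eqref{eq:omega} and (R0) give
\[ \tPhi(\lambda\lambda')\,\hat g'=\tPhi(\lambda)\tPhi(\lambda')\,\hat g'
=\tPhi(\lambda)\,\hat g\,\hat\eta'\,e^{\pr_2^*\omega}
=\hat h\,\widehat{\eta\eta'}\,e^{\pr_1^*\omega+\pr_2^*\omega}. \]
The $D$-component of this identity says that the product lies in $\G_k$, and its
2-form component says that $\omega$ is multiplicative. The units are
$(1_{\mathbf x},g,g,1)$ and the inverse is $(\lambda^{-1},h,g,\eta^{-1})$. It
remains to check the two hypotheses of Lemma \ref{lem:crit}.

\emph{Step 2: the 2-form at a unit.} Fix a point of $\F_k$ and a representative
$(g_1,\dots,g_k)\in G^k$, with $a_i$, $x_i$, $g$ as in \eqref{eq:coord}. We describe
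a tangent vector to $G^k$ at this representative by the elements
$V_i=\dot a_ia_i^{-1}\in\g$, with $V_0=0$. Its image in $T\F_k$ is
$W=((V_i\cdot x_i)_{i<k},V_kg)$.

A vector $Z\in A$ at our point has $\dot x_i=0$ and $\dot g=0$. Its remaining
components are $\dot\xi,\dot\eta\in\g^*$, $\dot u_i\in\nn_{x_i}$ and
$Y=\dot hg^{-1}\in\g$. Put $\zeta_i=\dot\xi+\dot u_1+\dots+\dot u_i$. The
linearized equation and the target of $Z$ are
\begin{equation}\label{eq:lin}
\zeta_{k-1}=Y+\Ad_g\dot\eta,\qquad T\ttt(Z)=((\zeta_i\cdot x_i)_{i<k},Yg).
\end{equation}
Since $\dd=\g\oplus\g^*$, the components $\dot u_i$ and $\dot\eta$ are arbitrary,
and they determine $\dot\xi$ and $Y$.

We evaluate \eqref{eq:explicit} on $(Z,W)$. The maps $\phi_i$, $u_i$ and $\eta$ are
constant along the units, so the terms $c(\phi_{i-1},u_i)$ give zero. The last two
terms give $\frac12\langle\zeta_{k-1},V_k\rangle$ and
$\frac12\langle\Ad_g\dot\eta,V_k\rangle$, and these are equal by \eqref{eq:lin}
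because $\g$ is isotropic. Together with \eqref{eq:tau}, this yields
\begin{equation}\label{eq:sigma}
\omega(Z,W)=\langle\Ad_g\dot\eta,V_k\rangle-\sum_{i=1}^{k-1}\langle\dot u_i,V_i\rangle
=\sum_{i=1}^{k}\langle\zeta_{i-1},V_i-V_{i-1}\rangle ,
\end{equation}
where the second equality is summation by parts. The middle expression is a sum of
the perfect pairings of $\Ad_g\g^*$ with $\g$ and of $\nn_{x_i}$ with $T_{x_i}\B$.
So $\sigma$ is an isomorphism.

\emph{Step 3: the Poisson structure.} We have
$V_i-V_{i-1}=\Ad_{a_{i-1}}(\dot g_ig_i^{-1})$. So $V_i-V_{i-1}$ is a linear
coordinate on the tangent space of the $i$th factor of $G^k$. In this coordinate,
$\pi_G$ is $\Ad_{a_{i-1}}r-\Ad_{a_i}r$. By \eqref{eq:sigma}, the pullback of
$\sigma(Z)$ to $G^k$ has $i$th component $\langle\zeta_{i-1},\cdot\rangle$. By Lemma
\ref{lem:double}(2), the product Poisson tensor sends this covector to the tangent
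vector $(Y_i)_i$ given by $Y_0=0$ and
\[ Y_i-Y_{i-1}=P_{a_i}\zeta_{i-1}-P_{a_{i-1}}\zeta_{i-1}. \]
Now $P_{a_0}\zeta_0=0$, because $\zeta_0\in\g^*$. Also
$P_{a_i}\zeta_i=P_{a_i}\zeta_{i-1}$ for $1\leq i<k$, because
$\dot u_i\in\Ad_{a_i}\nn\subset\Ad_{a_i}\g^*$. So the sum telescopes, and
$Y_i=P_{a_i}\zeta_{i-1}$.

For $i<k$, it follows that $\zeta_i-Y_i\in\Ad_{a_i}\g^*\subset\Ad_{a_i}\qq$, so
$Y_i\cdot x_i=\zeta_i\cdot x_i$. For $i=k$, we get $Y_k=P_g\zeta_{k-1}=Y$ from
\eqref{eq:lin}. Thus the image of $(Y_i)_i$ in $T\F_k$, which is
$\pi_k^\sharp\sigma(Z)$, equals $T\ttt(Z)$. Lemma \ref{lem:crit} finishes the proof.
\end{proof}

\section{Double groupoids and Morita equivalences}

\subsection{The elements of $\G_{m+n}$ as squares}

Let $k=m+n$ with $m,n\geq1$. Given a point of $\G_k$, put $y_j=g^{-1}x_{k-j}$ as in
\eqref{eq:Fmn}, and put $v_j=g^{-1}u_{k-j}^{-1}g\in N_{y_j}$ for $1\leq j<n$. We
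regroup its data as $g$, $h$, $u=u_m$ and
\[ \alpha=(\xi,(x_i,u_i)_{i<m},x_m)\in\F^*_{2m},\qquad
\beta=(\eta,(y_j,v_j)_{j<n},y_n)\in\F^*_{2n}. \]
By (R1) and (R2), we have
$\tilde u_{m+1}\cdots\tilde u_{k-1}\,\hat g=\hat g\,(\tilde v_1\cdots\tilde v_{n-1})^{-1}$.
So the equation $(*)$ and its lift \eqref{eq:omega} become
\begin{equation}\label{eq:square}
\Phi(\alpha)\,u\,g=h\,\Phi(\beta),\qquad
\tPhi(\alpha)\,\tilde u\,\hat g=\hat h\,\tPhi(\beta)\,e^\omega .
\end{equation}
The first equation determines $u$. Therefore $\G_{m+n}$ is isomorphic to the closed
subvariety
\[ \G_{m,n}=\bigl\{(\alpha,g,h,\beta)\ \big|\ x_m=gy_n,\ \
\Phi(\alpha)^{-1}h\,\Phi(\beta)g^{-1}\in N_{x_m}\bigr\} \]
of $\F^*_{2m}\times G\times G\times\F^*_{2n}$, where $\mathbf x=\sss(\alpha)$ and
$\mathbf y=\sss(\beta)$. We picture its points as squares
\[ \begin{tikzcd}
\ttt(\alpha) & \ttt(\beta)\arrow[l,"h"']\\
\sss(\alpha)\arrow[u,"\alpha"] & \sss(\beta).\arrow[l,"g"]\arrow[u,"\beta"']
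\end{tikzcd} \]

The groupoid structure of Proposition \ref{pro:int}, which we now call vertical,
stacks these squares. Indeed, the definitions give
\[ \phi_i(\alpha)=\phi_i(\lambda)\quad(0\leq i<m),\qquad
\phi_j(\beta)=h^{-1}\phi_{k-1-j}(\lambda)\,g\quad(0\leq j<n). \]
In particular $\phi_{j-1}(\beta)y_j=h^{-1}\phi_{k-j}(\lambda)x_{k-j}$ for
$1\leq j\leq n$. So, in the coordinates \eqref{eq:Fmn}, the vertical source is
$(\sss(\alpha),g,\sss(\beta))$, the vertical target is
$(\ttt(\alpha),h,\ttt(\beta))$, and the vertical product is
\begin{equation}\label{eq:vert}
(\alpha,g,h,\beta)(\alpha',g',g,\beta')=(\alpha\alpha',g',h,\beta\beta').
\end{equation}

To place squares side by side, put $p(\alpha,g,h,\beta)=\alpha$,
$q(\alpha,g,h,\beta)=\beta$ and
\begin{equation}\label{eq:hor}
(\alpha,g,h,\beta)\circ(\beta,g',h',\gamma)=(\alpha,gg',hh',\gamma).
\end{equation}

\begin{prop}\label{pro:all}
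Formula \eqref{eq:hor} defines a groupoid
$\bigsqcup_{m,n}\G_{m,n}\rr\bigsqcup_n\F_{2n}^*$ with target $p$ and source $q$.
For all $l,m,n\geq1$, the following statements hold.
\begin{enumerate}
\item The maps $p:\G_{m,n}\to\F^*_{2m}$ and $q:\G_{m,n}\to\F^*_{2n}$ are surjective
submersions, and the double source map
$(\sss,q):\G_{m,n}\to\F_{m+n}\times_{F_n}\F^*_{2n}$ is a submersion.
\item The form $\omega$ is multiplicative for $\circ$. The graph of $\circ$ is
lagrangian in $\G_{l,m}\times\G_{m,n}\times\overline{\G_{l,n}}$, where the bar
reverses the sign of $\omega$.
\item The horizontal structure maps are morphisms of the vertical groupoids, and
they cover those of the groupoid \eqref{eq:Fmult}.
\end{enumerate}
\end{prop}

\begin{proof}
Take composable squares in $\G_{l,m}$ and $\G_{m,n}$ as in \eqref{eq:hor}, with
unipotent elements $u$ and $u'$. Then $u$ and $gu'g^{-1}$ both lie in $N_x$, where
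$x$ is the last flag of $\sss(\alpha)$. Put $u''=u\cdot gu'g^{-1}$. Rules
(R0)--(R2) and \eqref{eq:square} give
\begin{equation}\label{eq:hormult}
\begin{aligned}
\tPhi(\alpha)\,\tilde u''\,\widehat{gg'}
&=\tPhi(\alpha)\,\tilde u\,\hat g\,\tilde u'\,\hat g'
=\hat h\,\tPhi(\beta)\,\tilde u'\,\hat g'\,e^{\pr_1^*\omega}\\
&=\widehat{hh'}\,\tPhi(\gamma)\,e^{\pr_1^*\omega+\pr_2^*\omega}.
\end{aligned}
\end{equation}
The $D$-component of this identity shows that the product lies in $\G_{l,n}$.
Associativity is clear and the units are $(\alpha,1,1,\alpha)$. The inverse of
$(\alpha,g,h,\beta)$ is $(\beta,g^{-1},h^{-1},\alpha)$, which is a square with
unipotent element $g^{-1}u^{-1}g$.

(1) A point of $\G_{m,n}$ consists of a point $((\mathbf x,g,\mathbf y),\beta)$ of
$\F_{m+n}\times_{F_n}\F^*_{2n}$, elements $u_i\in N_{x_i}$ for $1\leq i\leq m$, and
a solution $(h,\xi)\in G\times G^*$ of
\[ h^{-1}\xi=\Phi(\beta)\,g^{-1}(u_1\cdots u_m)^{-1}. \]
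By Lemma \ref{lem:double}(1), $\G_{m,n}$ is thus \'etale over a bundle with fibre
$N^m$ on $\F_{m+n}\times_{F_n}\F^*_{2n}$. So $(\sss,q)$ is a submersion. Since
$\F_{m+n}\cong\B^{m-1}\times G\times F_n\to F_n$ is a submersion, so is $q$. Given
$\beta$, the same lemma lets us write $\Phi(\beta)=h^{-1}\xi g$. Taking $u_i=1$ and
$x_i=gy_n$ for $1\leq i\leq m$, we obtain a square over $\beta$. So $q$ is onto.
Inversion gives the statements for $p$.

(2) By (1), the composable pairs form a smooth variety. The 2-form component of
\eqref{eq:hormult} says that $\omega$ is multiplicative, so the graph is isotropic.
Put $\delta_n=\dim\F^*_{2n}=\dim G+(2n-1)\dim\B$. By \eqref{eq:dim}, we have
$\dim\G_{m,n}=\delta_m+\delta_n$. So the graph has dimension
$\delta_l+\delta_m+\delta_n$, which is half that of the ambient space.

(3) A square is determined by its four edges. By \eqref{eq:vert} and
\eqref{eq:hor}, each product multiplies two opposite pairs of edges in the groupoid
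to which they belong, and keeps the two outer edges that remain. In particular, the
two ways of composing a $2\times2$ array give squares with the same edges, which is
the interchange law. The statements about $p$, $q$, units and inverses are read off
the same formulas.
\end{proof}

\subsection{A symplectic Morita equivalence for every pair $m,n$}

\begin{thm}\label{thm:main}
For every $n\geq1$, $\G_{2n}=\G_{n,n}$ is a complex algebraic symplectic double
groupoid that integrates the Poisson groupoid $\F_{2n}\rr F_n$, with dual Poisson
groupoid $\F^*_{2n}\rr F_n$. For all $m,n\geq1$, the symplectic groupoid
$\G_{m+n}=\G_{m,n}$ is a horizontal symplectic Morita equivalence
\[ \begin{tikzcd}[column sep=2.2em]
\G_{2m}\arrow[r,shift left]\arrow[r,shift right]\arrow[d,shift left]\arrow[d,shift right]
&\F^*_{2m}\arrow[d,shift left]\arrow[d,shift right]
&\G_{m+n}\arrow[l,"p"']\arrow[r,"q"]\arrow[d,shift left]\arrow[d,shift right]
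&\F^*_{2n}\arrow[d,shift left]\arrow[d,shift right]
&\G_{2n}\arrow[l,shift left]\arrow[l,shift right]\arrow[d,shift left]\arrow[d,shift right]\\
\F_{2m}\arrow[r,shift left]\arrow[r,shift right]&F_m&\F_{m+n}\arrow[l]\arrow[r]&F_n
&\F_{2n},\arrow[l,shift left]\arrow[l,shift right]
\end{tikzcd} \]
in which both actions are given by the algebraic map \eqref{eq:hor}.
\end{thm}

\begin{proof}
By Propositions \ref{pro:int} and \ref{pro:all}, $\G_{n,n}$ is a double Lie
groupoid with the stated sides, and $\omega$ is symplectic, multiplicative in both
directions and induces $\pi_{2n}$ on $\F_{2n}$. This is the first claim, see
\S\ref{sub:defs}.

The groupoids $\G_{m,m}$ and $\G_{n,n}$ act on $\G_{m,n}$ by left and right
multiplication, and the actions commute by associativity. The maps $p$ and $q$ are
surjective submersions by Proposition \ref{pro:all}(1). Conditions (M1) and (M3) are
parts (2) and (3) of that proposition. For (M2), the map
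\[ \G_{m,m}\times_{\F^*_{2m}}\G_{m,n}\to\G_{m,n}\times_{\F^*_{2n}}\G_{m,n},\qquad
(w,z)\mapsto(w\circ z,z), \]
has the algebraic inverse $(z',z)\mapsto(z'\circ z^{-1},z)$, where $z^{-1}$ is the
horizontal inverse. So the left action is principal with quotient map $q$. The
right action is treated in the same way.
\end{proof}

Proposition \ref{pro:int} and Theorem \ref{thm:main} together prove the theorem
stated in the introduction.

\begin{rema}
The Borel subgroup entered the argument only through these facts:
$N\subset G^*\subset Q$, the group $N$ is normal in $Q$, and $\nn=\qq^\perp$. They
remain true for $Q=P\times G$ and $N=U\times\{1\}$, where $P\supset B_+$ is a
parabolic subgroup with unipotent radical $U$. So the same proof applies to
$G\times_P\dots\times_PG$, with $G/P$ in place of $\B$.
\end{rema}

\appendix

\section{Comparison with the decorated moduli spaces}\label{app}

We record how our coordinates relate to those of \cite{Alv}. Nothing above depends
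on this dictionary, and we do not compare the normalizations of the 2-forms.

In \cite[Prop.~A.3]{Alv}, an arrow of $\F^*_{2n}$ is represented by
$\xi=(\xi_+,\xi_-)\in G^*$, a point $(g_1,\dots,g_n)\in G^n$, pairs
$(z_i,z_i')\in B_+\times B_+$ with $z_i^{-1}z_i'\in N_+$ for $1\leq i<n$, and
$z_n\in B_+$. Its target is represented by
\[ h_i=z'_{i-1}g_iz_i^{-1},\qquad\text{where }z_0'=\xi_+ . \]
With $a_i$ and $x_i$ as in \eqref{eq:coord}, put
$u_i=(a_iz_i^{-1}z_i'a_i^{-1},1)\in N_{x_i}$. The data $\xi$, $x_i$, $u_i$ are a
complete set of invariants for the gauge action of $B_+^{2n}$, and induction gives
\[ \phi_i=(h_1\cdots h_i\,z_i'\,a_i^{-1},\ \xi_-),\qquad 0\leq i<n . \]
This expression is multiplicative, so the groupoid in \cite{Alv} is our
$\F^*_{2n}$.

The space $\G_k$ of \cite[Prop.~3.1]{Alv} parametrizes flat bundles on the double of
a disc with $k+1$ marked points. Two of its holes carry the elements
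$\xi,\eta\in G^*$ and the others carry pairs $(z_i,z_i')$ as above. Let
$g=g_1\cdots g_k$ and $h=h_1\cdots h_k$ be the holonomies between the two special
holes in the two copies of the disc. Comparing them across the first $k$ boundary
edges of the disc gives the first component of $(*)$. Comparing them across the
remaining edge gives the second component, $\xi_-g=h\eta_-$.

\end{document}
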